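# Oja's algorithm matches offline PCA: a relative-error Bernstein inequality for matrix products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Oja's algorithm for streaming $k$-PCA attains the offline matrix Bernstein rate for every $k$, for updates of any rank, and without an eigengap. The error is measured in operator norm. The burn-in does not depend on $k$ and is polylogarithmic in the dimension and the inverse failure probability. After the burn-in, the rate matches the offline bound up to a universal constant.

We also prove backward stability. With geometrically decaying step sizes, the output consists of the exact leading eigenvectors of a matrix whose distance from the mean is the Bernstein radius, up to logarithms. A slightly perturbed iteration achieves this with no knowledge of the distribution.

The method also yields a new concentration inequality: a product of random matrices equals $(I+E)D(I+F)$, where $D$ is its mean and $E,F$ have Bernstein size, however ill-conditioned $D$ is.

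## 1. Introduction

### 1.1 The problem

Throughout, $d\ge2$, $0<\delta\le1/2$, and $\|\cdot\|$ is the operator norm. The letters $C,c$, with or without subscripts, denote positive universal constants. We write $\mathbb E_{t-1}$ for conditional expectation given the past.

We observe real $d\times d$ random matrices $A_1,A_2,\dots$ such that, almost surely,

$$
\begin{gathered}
\mathbb E_{t-1}A_t=M,\qquad \|A_t\|\le L,\\
\mathbb E_{t-1}(A_t-M)(A_t-M)^\top\preceq vI,\qquad \mathbb E_{t-1}(A_t-M)^\top(A_t-M)\preceq vI .
\end{gathered}\tag{1}
$$

Here $M$ is a fixed symmetric matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. An i.i.d. stream is the main example.

Oja's algorithm [Oja] starts from $Q_0=\mathrm{QR}(G)$, where $G$ is a $d\times k$ standard Gaussian matrix and QR denotes Gram–Schmidt orthonormalization. It iterates

$$Q_t=\mathrm{QR}\big((I+\eta_tA_t)Q_{t-1}\big)$$

in $O(dk)$ working memory. The randomness used by an algorithm is always independent of the stream.

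Let $U_{k,\rho}$ be the orthogonal projection onto the eigenvectors of $M$ with eigenvalue at most $\lambda_k-\rho$. The *gap-free error* of $Q$ is $\|U_{k,\rho}Q\|$. If $\lambda_k-\lambda_{k+1}\ge\rho$, this is the usual distance from the leading $k$-dimensional eigenspace. Put

$$\varepsilon(T,u)=\sqrt{vu/T}+Lu/T .$$

The offline benchmark stores the symmetrized average $\bar M$ of $T$ samples, using $d^2$ memory, and returns its leading eigenvectors $\bar Q$. The matrix Bernstein–Freedman inequality and the Davis–Kahan theorem give, with probability $1-\delta$,

$$\|\bar M-M\|\le C\varepsilon\big(T,\log\tfrac{2d}\delta\big),\qquad \|U_{k,\rho}\bar Q\|\le \frac C\rho\,\varepsilon\big(T,\log\tfrac{2d}\delta\big).\tag{2}$$

This guarantee needs no gap, no rank assumption and no tuning, and it does not deteriorate with $k$. The question is whether a streaming algorithm can do the same.

### 1.2 The best previous results

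- Jain, Jin, Kakade, Netrapalli and Sidford [JJKNS] matched (2) for $k=1$, with a gap and with constant probability.
- Allen-Zhu and Li [AL] obtained gap-free Frobenius-norm rates for all $k$, for rank-one updates. Liang [Lia] treated sub-Gaussian rank-one updates.
- Huang, Niles-Weed and Ward [HNW] allowed all $k$ and all ranks, but required a gap $\rho$. Their error is $\tilde O(B/(\rho\sqrt T))$ after a burn-in of $\tilde O(kB^2/(\delta^2\rho^2))$, where $B^2$ is an almost sure bound on $\sum_{i\le k}\sigma_i(A_t-M)^2$. They posed two open problems: gap-free rates beyond rank one, and guarantees for step sizes chosen without knowing the problem parameters.
- Gu, Kumar, Tian and Yang [GKTY] recently obtained near-optimal gap-free rates for general updates when $k=1$, assuming only second moments. Their bound for Oja's algorithm is polynomial in $1/\delta$, and they obtain polylogarithmic dependence by aggregating several runs. They explicitly leave $k>1$ open.
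- For rank-one updates with a gap, Pham, Rinaldo and Sarkar [PRS] use averaging to avoid knowing the gap, and Xu and Li [XL] prove sharp operator-norm rates for sub-Gaussian data. Both have a burn-in polynomial in $k$.

### 1.3 New results

**Theorem 1 (the offline rate, gap-free, for every $k$).** Assume (1). Let $0<\rho\le2L$ and $\ell=\log(2d/\delta)$. For a sufficiently large universal constant $C_1$, set

$$\beta=C_1\Big(\frac{v\ell^2}{\rho^2}+\frac{L\ell}\rho\Big),\qquad T_0=\lceil4\ell\beta\rceil,\qquad \eta_t=\frac6{\rho\,(\beta+(t-T_0)_+)} .$$

For every $k$ and every $T\ge2T_0$, with probability at least $1-\delta$, Oja's algorithm satisfies

$$\|U_{k,\rho}Q_T\|\le\frac C\rho\,\varepsilon\big(T,\log\tfrac{2m}\delta\big),\qquad m=\#\{i:\lambda_i>\lambda_k-\rho/2\}.$$

Since $m\le d$, this is (2) up to a constant. It answers the gap-free question of [HNW] and [GKTY].

The theorem is also a polynomial improvement when there is a gap, in which case $m=k$. Suppose the noise has a flat spectrum, so that $B^2\asymp kv$, and suppose $L^2\asymp v$. To reach squared error $\Delta$, the bound of [HNW] needs $\tilde O\big(\frac v{\rho^2}(\frac{k^2}{\delta^2}+\frac k\Delta)\big)$ samples. Theorem 1 needs $\tilde O\big(\frac v{\rho^2\Delta}\big)$.

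The next theorem gives a streaming counterpart of the first inequality in (2).

**Theorem 2 (backward stability, and no tuning).** Assume (1) and let $T\ge2$. Put

$$n=\frac T{2\log(dT)},\qquad \ell=\log\frac{2dT}\delta,\qquad \varepsilon=\varepsilon(n,\ell),\qquad \eta_t=\eta_0e^{-t/n}.$$

Consider either of the following algorithms.

**(a)** Oja's algorithm with $\eta_0=c/(n\varepsilon)$, for a suitable universal $c$.

**(b)** First read $T$ pilot samples and record only their largest Frobenius norm $\hat L$. Set $\eta_0=d/\hat L$, or $\eta_0=0$ if $\hat L=0$. On the next $T$ samples run

$$Q_t=\mathrm{QR}\big((I+\eta_tA_t)Q_{t-1}+(dT)^{-3}G_t\big),$$

where the $G_t$ are independent $d\times k$ standard Gaussian matrices.

With probability at least $1-\delta$, both of the following hold.

1. There is a symmetric matrix $\hat M$ with the same eigenvalues as $M$ such that $\hat MQ_T=Q_T\operatorname{diag}(\lambda_1,\dots,\lambda_k)$ and
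$$\|\hat M-M\|\le C\ell\varepsilon\le C'\big(\ell^2\sqrt{v/T}+\ell^3L/T\big).$$
2. Simultaneously for all $\rho\ge C\ell\varepsilon$, we have $\|U_{k,\rho}Q_T\|\le C\varepsilon/\rho$.

Algorithm (a) uses no information about gaps. Algorithm (b) has only $d,k,T$ as inputs, so it answers the second question of [HNW].

Conclusion 1 lets every perturbation theorem for symmetric matrices be applied to the streaming output. For example, it gives $\|Q_T^\top MQ_T-\operatorname{diag}(\lambda_1,\dots,\lambda_k)\|\le C\ell\varepsilon$. If $M\succeq0$, it gives $\|M-Q_TQ_T^\top M\|\le\lambda_{k+1}+C\ell\varepsilon$.

Both theorems come from an analysis of the following *product model*. Let $D_t=\operatorname{diag}(a_{t,1},\dots,a_{t,d})$ be deterministic, with $a_{t,1}\ge\dots\ge a_{t,d}>0$. Let $N_t$ be adapted random matrices such that, for deterministic $b_t$ and $v_t$,

$$\mathbb E_{t-1}N_t=0,\quad\|N_t\|\le b_t,\quad \mathbb E_{t-1}N_tN_t^\top\preceq v_tI,\quad \mathbb E_{t-1}N_t^\top N_t\preceq v_tI.$$

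Define

$$P=(I+N_T)D_T\cdots(I+N_1)D_1,\qquad D=\mathbb EP=D_T\cdots D_1=\operatorname{diag}(\mu_1,\dots,\mu_d),$$

$$\zeta=\Big(\log\tfrac{2d}\delta\cdot\sum_tv_t\Big)^{1/2}+\log\tfrac{2d}\delta\cdot\max_tb_t .$$

**Theorem 3 (relative-error Bernstein inequality).** There is a universal $c_0>0$ such that, if $\zeta\le c_0$, then with probability at least $1-\delta$,

$$P=(I+E)\,D\,(I+F)\qquad\text{with}\qquad\|E\|,\|F\|\le C\zeta .$$

In particular, $|\sigma_i(P)/\mu_i-1|\le C\zeta$ for all $i$ simultaneously.

The concentration inequalities for products in [HW, HNTW] bound $\|P-D\|$ on the scale of the largest singular value. They give no relative accuracy for singular values below $\zeta\mu_1$. In Oja's algorithm $\mu_k/\mu_1$ can be exponentially small, which is the obstacle to going beyond $k=1$.

The common ordering of the diagonals cannot be dropped. If $D_2=D_1^{-1}$, then $D_2(I+N_1)D_1$ can be arbitrarily far from $I$.

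Finally, the leading term of Theorem 1 is optimal in the gapped case, including its logarithm.

**Proposition 4.** Let $d\ge2k$, $\delta\le1/8$, $0<\rho\le\sqrt v\le L/2$ and $T\ge v\log(k/\delta)/\rho^2$. Let $\hat Q$ be any $d\times k$ orthonormal estimator based on $T$ samples, with unlimited memory. There is an i.i.d. symmetric stream satisfying (1), with $\lambda_k-\lambda_{k+1}\ge\rho$, for which

$$\mathbb P\Big\{\|U_{k,\rho}\hat Q\|\ge\frac1{16\rho}\sqrt{\frac{v\log(k/\delta)}T}\Big\}>\delta .$$

**Limitations.** We do not claim that the powers of $\ell$ in $T_0$ or in Theorem 2 are optimal. Unlike [GKTY], we assume bounded updates. Our bounds depend on the noise only through $v$ and $L$, so they do not subsume the finer distribution-dependent leading terms of [PRS, XL].

### 1.4 Method

The analyses in [AL, HNW] follow the iterate from its random start, where its tangent matrix is large. Their factors of $k$ and $1/\delta$ in the burn-in arise in that phase.

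We instead study the whole product and bring in the random start only at the end, as [JJKNS] did for $k=1$. We cut the spectrum at an arbitrary index and pass from the product to its *scattering matrix*, a classical change of variables [Red]. In these variables the mean dynamics is a contraction even when there is no gap. A single martingale inequality then controls the expanding and contracting parts together. Arveson's distance formula combines the cuts without a logarithmic loss.

We write $X[\ge i,\le j]$ for the submatrix with row indices at least $i$ and column indices at most $j$, and similarly for other ranges.

## 2. A martingale inequality

We use an intrinsic-dimension form of the matrix Freedman inequality. The argument is that of Tropp [Tro] and Minsker [Min].

**Lemma 5.** Let $X_1,\dots,X_T$ be rectangular matrix martingale differences. Suppose that almost surely $\|X_t\|\le b$ and

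$$\sum_t\mathbb E_{t-1}X_tX_t^\top\preceq\sigma^2I,\qquad\sum_t\mathbb E_{t-1}X_t^\top X_t\preceq\sigma^2I,\qquad\sum_t\mathbb E_{t-1}\|X_t\|_F^2\le r\sigma^2 .$$

Then, for $u\ge1$,

$$\mathbb P\Big\{\max_{t\le T}\Big\|\sum_{s\le t}X_s\Big\|>4(\sigma\sqrt u+bu)\Big\}\le re^{-u}.$$

*Proof.* We may assume $\sigma,b>0$. Put

$$H_t=\begin{pmatrix}0&X_t\\X_t^\top&0\end{pmatrix},\qquad\theta=\min\Big(\frac{\sqrt u}\sigma,\frac1b\Big),\qquad Y_t=\sum_{s\le t}\big(\theta H_s-\theta^2\,\mathbb E_{s-1}H_s^2\big).$$

Since $e^x\le1+x+x^2$ on $[-1,1]$ and $\log x\le x-1$, we have $\log\mathbb E_{t-1}e^{\theta H_t}\preceq\theta^2\mathbb E_{t-1}H_t^2$. Lieb's theorem gives $\mathbb E\operatorname{tr}e^{Y+H}\le\operatorname{tr}\exp(Y+\log\mathbb Ee^H)$ for fixed symmetric $Y$ and random symmetric $H$ (see [Tro]). Hence $\operatorname{tr}e^{Y_t}$ is a supermartingale.

Let $\tau$ be the first time the bound fails, or $T$ if it never fails. Let $\varphi(x)=e^x-1-x\ge0$. Optional stopping gives

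$$\mathbb E\operatorname{tr}\varphi(Y_\tau)\le-\mathbb E\operatorname{tr}Y_\tau\le2r\theta^2\sigma^2\le2ru .$$

On the failure event, $\lambda_{\max}(Y_\tau)\ge4u-u=3u$, so $\operatorname{tr}\varphi(Y_\tau)\ge\varphi(3u)\ge2ue^u$. Markov's inequality finishes the proof. ∎

## 3. The scattering matrix of a random product

Fix a *cut* $m\in\{1,\dots,d\}$. Let $\Pi$ be the projection onto the first $m$ coordinates, and let $\Pi'=I-\Pi$. Call $X$ *regular* if $\Pi X+\Pi'$ is invertible, that is, if the leading $m\times m$ block of $X$ is invertible. For regular $X$ define

$$S(X)=(\Pi+\Pi'X)(\Pi X+\Pi')^{-1}.$$

A regular matrix has a unique block factorization as below, and direct multiplication gives the formula for $S(X)$:

$$X=\begin{pmatrix}I&0\\W&I\end{pmatrix}\begin{pmatrix}X^+&0\\0&X^-\end{pmatrix}\begin{pmatrix}I&V\\0&I\end{pmatrix},\qquad S(X)=\begin{pmatrix}(X^+)^{-1}&-V\\W&X^-\end{pmatrix}.\tag{3}$$

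We index the rows of $W$ by $m+1,\dots,d$. For $X=P$ we denote the factors by $W_m,P_m^+,P_m^-,V_m$.

**Lemma 6.** Let $X$ be regular. Put $S=S(X)$, $J=\Pi+\Pi'S$ and $K=\Pi'-S\Pi$.

(a) If $\Lambda$ is diagonal and invertible, then $\Lambda X$ is regular and $S(\Lambda X)=(\Pi+\Pi'\Lambda)\,S\,(\Pi\Lambda^{-1}+\Pi')$.

(b) If $\|NJ\|<1$, then $(I+N)X$ is regular, and $\Delta=S((I+N)X)-S$ satisfies

$$\Delta=KNJ(I+\Pi NJ)^{-1}=K(I+NJ\Pi)^{-1}NJ=KNJ-KN\big[J(I+\Pi NJ)^{-1}\Pi\big]NJ.\tag{4}$$

(c) If $Y$ is also regular, then $X-Y=(\Pi'-X\Pi)\,\big(S(X)-S(Y)\big)\,(\Pi Y+\Pi')$.

*Proof.* For (a), use $\Pi+\Pi'\Lambda X=(\Pi+\Pi'\Lambda)(\Pi+\Pi'X)$ and $\Pi\Lambda X+\Pi'=(\Pi\Lambda+\Pi')(\Pi X+\Pi')$.

For (b), note that $X(\Pi X+\Pi')^{-1}=J$, as one sees by multiplying on the left by $\Pi$ and by $\Pi'$. Therefore

$$\Pi(I+N)X+\Pi'=(I+\Pi NJ)(\Pi X+\Pi'),\qquad \Pi+\Pi'(I+N)X=(S+\Pi'NJ)(\Pi X+\Pi').$$

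So $S((I+N)X)=(S+\Pi'NJ)(I+\Pi NJ)^{-1}$. Subtracting $S$ gives the first formula in (4). The other two follow from the push-through and resolvent identities.

For (c), the relation $S(\Pi X+\Pi')=\Pi+\Pi'X$ gives

$$(S-S(Y))(\Pi Y+\Pi')=S\Pi(Y-X)+\Pi'(X-Y)=K(X-Y).$$

The same relation gives $S\Pi X\Pi=\Pi+\Pi'X\Pi$, and hence $K(\Pi'-X\Pi)=I$. ∎

**Proposition 7.** In the product model, suppose $\zeta\le c_0$ with $c_0$ sufficiently small. There is an event $\mathcal G$ of probability at least $1-\delta$ on which $P$ is regular at every cut and the following hold.

(a) At every cut $m$, we have $\|S(P/\mu_m)-S(D/\mu_m)\|\le C_0\zeta\le1/16$.

(b) For every $m<d$, we have $\|V_m\|\le1$, $\|(P_m^+)^{-1}\|\le2/\mu_m$ and $\|P_m^-\|\le2\mu_{m+1}$.

(c) Fix $j\le m<i$ and $u\ge1$, and put $w_t=\prod_{s=t+1}^Ta_{s,i}/a_{s,j}$. Outside a further event of probability at most $je^{-u}$,

$$\|W_m[\ge i,\le j]\|\le C\Big(u\sum_tw_tv_t\Big)^{1/2}+Cu\max_tw_tb_t .$$

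*Proof.* Fix a cut $m$ and an index $p\in\{m,m+1\}$ with $p\le d$. Put $\tilde D_t=D_t/a_{t,p}$. Because the diagonal entries are ordered, the diagonal matrices

$$\Phi_t=\Pi+\Pi'\tilde D_t,\qquad\Psi_t=\Pi\tilde D_t^{-1}+\Pi'$$

are contractions. Let

$$S_t=S\big((I+N_t)\tilde D_t\cdots(I+N_1)\tilde D_1\big),\qquad\bar S_t=S(\tilde D_t\cdots\tilde D_1),\qquad S_0=\bar S_0=I.$$

By Lemma 6(a), $\bar S_t=\Phi_t\bar S_{t-1}\Psi_t$ is a diagonal contraction.

*Step 1: increments.* Let $\tau$ be the first $t\le T$ with $\|S_t\|>2$, and let $\tau=\infty$ if there is none. We may assume $b_t\le1/6$.

Suppose $S_{t-1}$ is defined and has norm at most $2$. Then so does $\Phi_tS_{t-1}\Psi_t$. The matrices $J,K$ formed from it are predictable and have norm at most $3$. By Lemma 6, $S_t$ is defined and

$$S_t=\Phi_tS_{t-1}\Psi_t+\Delta_t,$$

where $\Delta_t$ is given by (4) with $N=N_t$. Thus $S_t$ is defined for all $t\le\min(\tau,T)$. Set $\Delta_t=0$ for $t>\tau$. The event $\{t\le\tau\}$ is determined by the past.

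The inverses in (4) have norm at most $2$. The first two formulas in (4) therefore give $\Delta_t\Delta_t^\top\preceq36KN_tN_t^\top K^\top$ and $\Delta_t^\top\Delta_t\preceq36J^\top N_t^\top N_tJ$.

In the third formula, the first term has conditional mean zero and the bracket has norm at most $6$. For unit vectors $x,y$, Cauchy–Schwarz gives

$$|x^\top(\mathbb E_{t-1}\Delta_t)y|\le6\,\mathbb E_{t-1}\big[\|N_t^\top K^\top x\|\,\|N_tJy\|\big]\le54v_t.$$

In summary,

$$\|\Delta_t\|\le18b_t,\qquad\|\mathbb E_{t-1}\Delta_t\|\le54v_t,\qquad\mathbb E_{t-1}\Delta_t\Delta_t^\top,\ \ \mathbb E_{t-1}\Delta_t^\top\Delta_t\preceq324v_tI.\tag{5}$$

For $t\le\min(\tau,T)$, unrolling the recursion gives

$$S_t-\bar S_t=\sum_{s\le t}\Phi_t\cdots\Phi_{s+1}\,\Delta_s\,\Psi_{s+1}\cdots\Psi_t .\tag{6}$$

*Step 2: a maximal inequality.* The coefficients in (6) depend on $t$. We remove this dependence by a dilation, as is done for stochastic convolutions in [HS].

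Let $\iota_0,\dots,\iota_T:\mathbb R^d\to\mathbb R^{d(T+1)}$ be isometries with mutually orthogonal ranges. Put

$$\alpha_0=\iota_0,\qquad\alpha_t=\alpha_{t-1}\Phi_t+\iota_t(I-\Phi_t^2)^{1/2}.$$

By induction, each $\alpha_t$ is an isometry and $\alpha_t^\top\alpha_s=\Phi_t\cdots\Phi_{s+1}$ for $s\le t$. Define $\alpha'_t$ in the same way from the $\Psi_t$. Then (6) becomes

$$S_t-\bar S_t=\alpha_t^\top\Big(\sum_{s\le t}\alpha_s\Delta_s\alpha_s'^\top\Big)\alpha'_t .$$

Apply Lemma 5 to $\alpha_s(\Delta_s-\mathbb E_{s-1}\Delta_s)\alpha_s'^\top$. By (5), we may take $b=36\max_s b_s$, $\sigma^2=324\sum_sv_s$ and $r=d$. Choose $u=\log(2d^2/\delta)$. The conditional means contribute at most $54\sum_sv_s\le54\zeta^2$. Hence, with probability at least $1-\delta/(2d)$,

$$\|S_t-\bar S_t\|\le C_0\zeta\qquad\text{for all }t\le\min(\tau,T).$$

Choose $c_0\le1/(16C_0)$. Then $\|S_t\|<2$ at all these times, so $\tau=\infty$.

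*Step 3: conclusions.* Let $\mathcal G$ be the intersection of these events over the at most $2d$ pairs $(m,p)$. Since $S_T=S(P/\mu_p)$, part (a) follows. By (3),

$$S(P/\mu_p)=\begin{pmatrix}\mu_p(P_m^+)^{-1}&-V_m\\W_m&P_m^-/\mu_p\end{pmatrix}.$$

This matrix is within $1/16$ of a diagonal contraction. Taking $p=m$ and $p=m+1$ gives (b).

For (c), take $p=m$. On $\mathcal G$, equation (6) gives

$$W_m[\ge i,\le j]=\sum_{t\le T}\big(\Phi_T\cdots\Phi_{t+1}\,\Delta_t\,\Psi_{t+1}\cdots\Psi_T\big)[\ge i,\le j].\tag{7}$$

On rows $\ge i$, the left diagonal factor has norm $\prod_{s>t}a_{s,i}/a_{s,m}$. On columns $\le j$, the right factor has norm $\prod_{s>t}a_{s,m}/a_{s,j}$. The product of these norms is $w_t$.

Apply Lemma 5 to the centered summands, with $b=36\max_t w_tb_t$, $\sigma^2=324\sum_tw_t^2v_t$ and $r=j$, the number of columns. The conditional means contribute at most $54\sum_tw_tv_t$. Since $w_t\le1$ and $\sum_tw_tv_t\le1$, part (c) follows. ∎

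## 4. Proof of Theorem 3

We use the finite-dimensional form of **Arveson's distance formula** [Arv]. Let $(p_i)_{i\in\mathbb Z}$ and $(q_j)_{j\in\mathbb Z}$ each be a family of mutually orthogonal projections summing to $I$. Write $p_{\le r}=\sum_{i\le r}p_i$, and so on. For every matrix $Y$ there is a matrix $X$ with

$$p_iXq_j=p_iYq_j\quad\text{for all }i\le j,\qquad\|X\|=\max_r\|p_{\le r}Yq_{\ge r}\| .$$

After relabeling, the same holds for the pattern $i>j$, with the corners $p_{>r}Yq_{\le r}$.

Work on $\mathcal G$ and put $\gamma=C_0\zeta\le1/16$. Lemma 6(c), applied to $P/\mu_m$ and $D/\mu_m$, gives at every cut $m$

$$P-D=(\Pi'-P\Pi/\mu_m)\,E_m\,(\Pi D+\mu_m\Pi'),\qquad\|E_m\|\le\gamma .\tag{8}$$

The matrix $P$ is invertible because $\|N_t\|<1$. Write $P=HO$ with $H=(PP^\top)^{1/2}$ and $O$ orthogonal. Let $p_i$ and $q_i$ be the spectral projections of $H$ and $D$, respectively, for the interval $[2^i,2^{i+1})$. We claim that, for every $r$,

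$$\|p_{\le r}(P-D)D^{-1}q_{\ge r}\|\le3\gamma,\qquad\|p_{>r}H^{-1}(P-D)q_{\le r}\|\le2\gamma .\tag{9}$$

For the first bound, assume $q_{\ge r}\ne0$, and let $m$ be the last index with $\mu_m\ge2^r$. Then $q_{\ge r}=\Pi$. By (8), the matrix in question is $p_{\le r}(\Pi'-P\Pi/\mu_m)E_m\Pi$. The bound follows from $\|p_{\le r}P\|\le2^{r+1}\le2\mu_m$.

For the second bound, assume $q_{\le r}\ne0$, and let $m$ be the first index with $\mu_m<2^{r+1}$. Then $(\Pi D+\mu_m\Pi')q_{\le r}=\mu_mq_{\le r}$. By (8), the matrix in question is $p_{>r}H^{-1}(\mu_m\Pi'-P\Pi)E_mq_{\le r}$. The bound follows from $\mu_m\|p_{>r}H^{-1}\|\le1$ and $\|H^{-1}P\|=1$.

By (9) and Arveson's formula, there are $X,X'$ with $\|X\|\le3\gamma$ and $\|X'\|\le2\gamma$ such that

$$P-D=\sum_{i\le j}p_iXq_jD+\sum_{i>j}Hp_iX'q_j .$$

Define

$$X_1=\sum_{i>j}H^{-1}p_iXq_jD,\qquad X_1'=\sum_{i\le j}Hp_iX'q_jD^{-1}.$$

In either sum, the terms with a fixed value of $h=|i-j|$ have mutually orthogonal row spaces and mutually orthogonal column spaces. Their sum therefore has norm at most $2^{1-h}\|X\|$, respectively $2^{1-h}\|X'\|$. Summing over $h\ge1$, respectively $h\ge0$, gives $\|X_1\|\le6\gamma$ and $\|X_1'\|\le8\gamma$.

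Put $E=X-X_1'$ and $E'=X'-X_1$. Then $\|E\|\le11\gamma$, $\|E'\|\le8\gamma$, and

$$P-D=ED+HE'=ED+PO^\top E' .$$

Therefore $P=(I+E)D(I-O^\top E')^{-1}$, and the last factor is $I+F$ with $\|F\|\le16\gamma$. The statement about singular values follows from the min–max principle. ∎

## 5. From products to Oja's algorithm

We make three reductions.

- Gaussian matrices are rotation invariant, so we may assume $M=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$.
- The first $k$ columns of a run with $d$ columns form a run with $k$ columns. We therefore analyze the run with $d$ columns.
- Since $\mathrm{QR}(Y\,\mathrm{QR}(Z))=\mathrm{QR}(YZ)$, we may orthonormalize once, at the end.

**Lemma 8.** Let $P$ be invertible and satisfy Proposition 7(b). Let $Z$ be invertible, let $Z_k$ denote its first $k$ columns, and put $\Omega_k=[\,I\ \ V_k\,]Z_k$. Suppose $\|Z\|\,\|\Omega_k^{-1}\|\le\kappa$ for all $k<d$. Then $Q=\mathrm{QR}(PZ)$ satisfies, for all $j\le m<i$,

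$$\|Q[\ge i,\le j]\|\le\|W_m[\ge i,\le m]\|+4\kappa\,\mu_{m+1}/\mu_j,\tag{10}$$

$$\|Q[\le j,\ge i]\|\le\|W_m[>m,\le j]\|+16\kappa\,\mu_i/\mu_m .\tag{11}$$

*Proof.* The first $j$ columns of $Q$ are $PZ_jR^{-1}$, where $R$ has the same singular values as $PZ_j$. By (3), the first $j$ rows of $PZ_j$ form $P_j^+\Omega_j$. Hence $\|R^{-1}\|\le2\|\Omega_j^{-1}\|/\mu_j$. Also by (3), $[-W_m\ \ I\,]P=[\,0\ \ P_m^-]$. Therefore

$$\big\|Q[>m,\le j]-W_m\,Q[\le m,\le j]\big\|=\big\|[\,0\ \ P_m^-]Z_jR^{-1}\big\|\le4\kappa\,\mu_{m+1}/\mu_j .\tag{12}$$

Restricting to rows $\ge i$ proves (10).

For (11), let $k=i-1$, and let $Q_\perp$ consist of the columns of $Q$ with index at least $i$. Then $Q_\perp^\top PZ_k=0$. Put $\Theta=I-Z_k\Omega_k^{-1}[\,I\ \ V_k\,]$, so that $Q_\perp^\top P=Q_\perp^\top P\Theta$.

Since $\|\Omega_k\|\le2\|Z\|$, we have $\kappa\ge1/2$, and so $\|\Theta\|\le1+2\kappa\le4\kappa$. Since $[\,I\ \ V_k\,]\Theta=0$, the factorization (3) gives

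$$\|Q_\perp^\top P\|\le\|P\Theta\|\le\|P_k^-\|\,\|\Theta\|\le8\kappa\mu_i .$$

The first $m$ columns of $P$ are $\binom I{W_m}P_m^+$. Hence $\big\|Q_\perp^\top\binom I{W_m}\big\|\le16\kappa\mu_i/\mu_m$. The first $j$ columns of this matrix are

$$Q[\le j,\ge i]^\top+Q[>m,\ge i]^\top\,W_m[>m,\le j].$$

This proves (11). ∎

The next proposition covers general step sizes. For plain Oja, take $\Xi_t=0$, $Z'=0$ and $\xi=1$.

**Proposition 9.** There is a universal $c_1\in(0,1/2]$ with the following property. Assume (1). Let $\Xi_t$ be independent centered matrices, independent of the stream, with $\|\Xi_t\|\le\omega$. Let $\ell\ge\log(2d/\delta)$, and let $\eta_t>0$ be deterministic with

$$\Big(v\ell\sum_{t\le T}\eta_t^2\Big)^{1/2}+L\ell\max_t\eta_t+\omega\big(\sqrt{T\ell}+\ell\big)\le c_1 .\tag{13}$$

Let $P=(I+\eta_TA_T+\Xi_T)\cdots(I+\eta_1A_1+\Xi_1)$. Let $Z=Z'+\xi G$, where $\xi>0$ and $G$ is a $d\times d$ standard Gaussian matrix independent of $(Z',P)$. Put

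$$Q=\mathrm{QR}(PZ),\qquad\kappa=\frac{8d^3\|Z\|}{\xi\delta},\qquad s_t=\sum_{r=t+1}^T\eta_r,\qquad h(\rho)=\max_{1\le t\le T}\eta_te^{-\rho s_t/6}.$$

There is an event $\mathcal G'$ of probability at least $1-\delta/4$ such that the following holds. Fix $j<i$, $0<\rho\le\lambda_j-\lambda_i$ and $u\ge1$, and let $m=\#\{r:\lambda_r>\lambda_j-\rho/2\}$. On $\mathcal G'$, outside an event of probability at most $2me^{-u}$, both $\|Q[\ge i,\le j]\|$ and $\|Q[\le j,\ge i]\|$ are at most

$$C\Big(\sqrt{vu\,h(\rho)/\rho}+Lu\,h(\rho)+\omega\big(\sqrt{Tu}+u\big)+\kappa e^{-\rho s_0/3}\Big).\tag{14}$$

*Proof.* By (13), $\eta_tL\le1/2$. So $P$ is an instance of the product model with

$$D_t=I+\eta_tM,\quad N_t=\big(\eta_t(A_t-M)+\Xi_t\big)D_t^{-1},\quad b_t=4\eta_tL+2\omega,\quad v_t=4(\eta_t^2v+\omega^2).$$

If $c_1$ is small enough, Proposition 7 applies with failure probability $\delta/8$.

We bound $\Omega_k^{-1}$ by an elementary smoothed-analysis estimate (cf. [SST]). Condition on $(Z',P)$, with $P$ regular at every cut. Write $[\,I\ \ V_k\,]=(I+V_kV_k^\top)^{1/2}O_k$, where $O_k$ has orthonormal rows. Then $\|\Omega_k^{-1}\|\le\|(O_kZ_k)^{-1}\|$.

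The matrix $O_kZ_k$ is a fixed matrix plus $\xi$ times a $k\times k$ standard Gaussian matrix. So each of its columns lies within distance $x$ of the span of the others with probability at most $x/\xi$. The row norms of the inverse are the reciprocals of these distances. Take $x=\xi\delta/(8d^2)$ and a union bound over $k$ and the columns. With probability at least $1-\delta/8$, we get $\|Z\|\,\|\Omega_k^{-1}\|\le\kappa$ for all $k<d$. Let $\mathcal G'$ be the intersection of this event with $\mathcal G$.

The definition of $m$ gives $j\le m<i$, $\lambda_m-\lambda_i\ge\rho/2$ and $\lambda_j-\lambda_{m+1}\ge\rho/2$. For eigenvalues with $\lambda-\lambda'\ge\rho/2$,

$$\frac{1+\eta_t\lambda'}{1+\eta_t\lambda}=1-\frac{\eta_t(\lambda-\lambda')}{1+\eta_t\lambda}\le e^{-\rho\eta_t/3}.$$

Thus the ratios $\mu_{m+1}/\mu_j$ and $\mu_i/\mu_m$ in Lemma 8 are at most $e^{-\rho s_0/3}$. For both blocks of $W_m$ in that lemma, the weights in Proposition 7(c) satisfy $w_t\le e^{-\rho s_t/3}$. Hence $w_t\eta_t\le h(\rho)$. Since $\rho\eta_t\le2L\eta_t\le1$, we also have

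$$\sum_tw_t\eta_t^2\le h(\rho)\sum_t\eta_te^{-\rho s_t/6}\le e^{1/6}h(\rho)\int_0^\infty e^{-\rho s/6}\,ds\le\frac{8h(\rho)}\rho .$$

Proposition 7(c) and Lemma 8 now give (14). ∎

## 6. Proof of Theorem 1

We may assume that some eigenvalue is at most $\lambda_k-\rho$. Let $i$ be the first index of such an eigenvalue. The error is then $\|Q[\ge i,\le k]\|$.

Since $\ell\ge2$ and $\rho\le2L$, we have $\beta\ge C_1\ge1$. Also

$$\sum_{t\ge1}\eta_t^2\le\frac{36}{\rho^2}\Big(\frac{T_0}{\beta^2}+\frac1\beta\Big)\le\frac{216\,\ell}{\rho^2\beta}.$$

So the left side of (13), with $\omega=0$, is at most $\sqrt{216/C_1}+6/C_1$. This is at most $c_1$ when $C_1$ is large.

For $T_0\le t\le T$, comparison with an integral and $T\ge2T_0$ give

$$e^{-\rho s_t/6}\le\frac{\beta+t-T_0+1}{\beta+T-T_0+1}\le\frac{4(\beta+t-T_0)}T .$$

For $t\le T_0$, the quantity $\eta_te^{-\rho s_t/6}$ increases with $t$. Therefore $h(\rho)\le24/(\rho T)$. Moreover,

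$$e^{-\rho s_0/3}\le e^{-2T_0/\beta}\,e^{-\rho s_{T_0}/6}\le4e^{-8\ell}\beta/T .$$

By Markov's inequality, $\|G\|_F\le2d/\sqrt\delta$ with probability at least $1-\delta/4$. In that case $\kappa\le e^{4\ell}$. Using $v\le\rho^2T$, we obtain

$$\kappa e^{-\rho s_0/3}\le Ce^{-2\ell}\Big(\frac v{\rho^2T}+\frac L{\rho T}\Big)\le Ce^{-2\ell}\,\frac{\varepsilon(T,1)}\rho .\tag{15}$$

Apply Proposition 9 with $j=k$ and $u=\log(4m/\delta)\le2\log(2m/\delta)$. The bound (14) is at most $C\varepsilon(T,u)/\rho$. The total failure probability is at most $\delta/4+\delta/4+\delta/2=\delta$. ∎

## 7. Proof of Theorem 2

Geometric step decay is known to be nearly optimal for least squares [GKKN]. Here it makes $h(\rho)$ of order $1/(n\rho)$ for all $\rho$ at once. The following deterministic lemma converts the resulting estimates into a backward error.

**Lemma 10.** Let $M=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ have nonincreasing entries in $[-L,L]$, let $Q$ be orthogonal, and let $\rho_0>0$. Suppose that, whenever $\lambda_j-\lambda_i\ge\rho_0$,

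$$\|Q[\ge i,\le j]\|,\ \|Q[\le j,\ge i]\|\le\frac\gamma{\lambda_j-\lambda_i}.$$

Then $\|MQ-QM\|\le5\rho_0+14\gamma R$, where $R=\max\{0,\lceil\log_2(2L/\rho_0)\rceil\}$.

*Proof.* At level $r\ge0$, put $\rho_r=2^r\rho_0$ and give index $i$ the label $\lfloor\lambda_i/\rho_r\rfloor$. The labels partition $Q$ into blocks $Q_{ab}$. Centering each group of eigenvalues at the midpoint of its interval shows that the $(a,b)$ block of $MQ-QM$ has norm at most $(|a-b|+1)\rho_r\|Q_{ab}\|$. The norm of a matrix supported on a single block diagonal is the largest norm of its blocks.

Let $Q^{(r)}$ keep the level-$r$ blocks with $|a-b|\le1$ and set the others to zero. Then $\|MQ^{(0)}-Q^{(0)}M\|\le(1+2+2)\rho_0$, and $Q^{(R)}=Q$.

The difference $Q^{(r+1)}-Q^{(r)}$ consists of entire level-$r$ blocks with $|a-b|\in\{2,3\}$. By hypothesis each has norm at most $\gamma/\rho_r$. They lie on four block diagonals, so the commutator of this difference with $M$ has norm at most $2(3+4)\gamma$. Sum over $0\le r<R$. ∎

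We now prove the theorem. Let $Q$ be the output of the $d$-column run, and define $\hat M=QMQ^\top$. Then $\hat MQ=QM$ and $\|\hat M-M\|=\|MQ-QM\|$.

**Step 1: trivial cases.** If $\|M\|\le C\ell\varepsilon$, both conclusions hold for every orthogonal $Q$ after enlarging the constant. Indeed, $\|\hat M-M\|\le2\|M\|$, and $U_{k,\rho}=0$ for $\rho>2\|M\|$.

We may therefore assume $L\ge C_2\ell\varepsilon$ for a large constant $C_2$. Since $\varepsilon\ge L\ell/n$, this implies $T\ge n\ge C_2\ell^2$. Put $\eta_*=c_1/(2n\varepsilon)$. For large $C_2$,

$$100/(nL)\le\eta_*<1/L .$$

In case (a) we take $\eta_0=\eta_*$.

In case (b), Lemma 5 shows that, with probability at least $1-\delta/4$, the average of the pilot samples is within $C\varepsilon$ of $M$. If also $\hat L<L/T$, then $\|M\|\le L/T+C\varepsilon\le C'\varepsilon$, which is the trivial case. Otherwise $L/T\le\hat L\le\sqrt d\,L$, so $1/L\le\eta_0\le dT/L$. We condition on such a pilot sample. This preserves (1) and makes the step sizes deterministic.

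In both cases we now have $\eta_*\le\eta_0\le dT/L$. Since $e^{-T/n}=(dT)^{-2}$,

$$\eta_T\le1/(nL)\le\eta_*/100 .$$

**Step 2: discarding the large steps.** Let $t_*$ be the first $t\ge0$ with $\eta_t\le\eta_*$. Then $\eta_{t_*}\ge\eta_*/e$ and $t_*<T$. We apply Proposition 9 to the steps $t_*<t\le T$.

In case (a), $t_*=0$, $\omega=0$ and $Z=G$. As in Section 6, $\kappa\le e^{4\ell}$ with probability at least $1-\delta/4$.

In case (b), $t_*\ge1$. Put $\xi=(dT)^{-3}$ and

$$Z'=(I+\eta_{t_*}A_{t_*})Q_{t_*-1},\qquad Z=Z'+\xi G_{t_*},\qquad\Gamma_t=G_tQ_{t-1}^\top\quad(t>t_*).$$

The later updates read $Q_t=\mathrm{QR}\big((I+\eta_tA_t+\xi\Gamma_t)Q_{t-1}\big)$. Given the whole stream and $Q_0,G_1,\dots,G_{t-1}$, the matrix $\Gamma_t$ is standard Gaussian, because $Q_{t-1}$ is orthogonal. Hence the $\Gamma_t$ are i.i.d. and jointly independent of the stream and $Q_0,G_1,\dots,G_{t_*}$.

Define $\Xi_t=\xi\Gamma_t\,\mathbf 1\{\|\Gamma_t\|\le4\sqrt{dT}\}$. These matrices are centered and have norm at most $\omega=T^{-5/2}$. The matrix $G_{t_*}$ is independent of $(Z',P)$, as Proposition 9 requires.

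A $d\times d$ standard Gaussian matrix has norm greater than $2\sqrt d+x$ with probability at most $e^{-x^2/2}$ [DS, Theorem II.13]. Take $x=2\sqrt\ell$ and recall that $\ell\le T$. With probability at least $1-\delta/4$, every $G_t$ has norm at most $4\sqrt{dT}$. On this event no truncation occurs, so the output equals $\mathrm{QR}(PZ)$. Moreover $\|Z\|\le3$, so $\kappa\le e^{6\ell}$.

**Step 3: the schedule.** We have $\sum_{t>t_*}\eta_t^2\le n\eta_*^2$. So the left side of (13) is at most

$$\eta_*n\varepsilon+2T^{-3/2}\le c_1 .$$

Next, $s_t=(\eta_t-\eta_T)/(e^{1/n}-1)\ge n(\eta_t-\eta_T)/2$. This has two consequences. First, the retained steps sum to

$$s_{t_*}\ge n\eta_*/6=c_1/(12\varepsilon).$$

Second, $\eta_t\le1/(nL)+2s_t/n$. For every $0<\rho\le2L$, this gives

$$h(\rho)\le\frac2{n\rho}+\frac2n\,\sup_{s\ge0}se^{-\rho s/6}\le\frac7{n\rho}.$$

**Step 4: conclusion.** Let $\rho_0=252\,\ell\varepsilon/c_1$. For $\rho\ge\rho_0$ we have $\rho s_{t_*}/3\ge7\ell$, so $\kappa e^{-\rho s_{t_*}/3}\le e^{-\ell}\le1/T$.

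Apply (14), with $u=4\ell$ and $\rho=\lambda_j-\lambda_i$, to every pair with $\lambda_j-\lambda_i\ge\rho_0$. The exceptional events have total probability at most $2d^3e^{-4\ell}\le\delta/4$. The last two terms of (14) are $O(1/T)$, and $1/T\le\ell/(2n)\le\varepsilon/\rho$.

We have excluded at most four events, each of probability at most $\delta/4$. Thus, with probability at least $1-\delta$,

$$\|Q[\ge i,\le j]\|,\ \|Q[\le j,\ge i]\|\le\frac{C\varepsilon}{\lambda_j-\lambda_i}\qquad\text{whenever }\lambda_j-\lambda_i\ge\rho_0 .$$

Conclusion 2 follows by taking $j=k$ and letting $i$ be the first index with $\lambda_i\le\lambda_k-\rho$. Conclusion 1 follows from Lemma 10 with $\gamma=C\varepsilon$, because $L/\rho_0\le T$ implies $R\le C\ell$. ∎

## 8. Proof of Proposition 4

Let $\theta=\frac14\sqrt{\log(k/\delta)/T}$ and $x=\theta\sqrt v$. The hypotheses give $x\le\rho/4$ and $\theta\le1/4$. Consider i.i.d. samples distributed as

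$$A=\bigoplus_{j=1}^k\begin{pmatrix}\rho&\sqrt v\,\epsilon_j\\\sqrt v\,\epsilon_j&0\end{pmatrix}\oplus0_{d-2k},$$

where the $\epsilon_j$ are independent signs. Under $\mathbb P_0$ all signs are fair. Under $\mathbb P_j$, for $1\le j\le k$, the sign $\epsilon_j$ has mean $\theta$ and the others are fair.

Each model satisfies (1). Its mean has $k$ eigenvalues that are at least $\rho$, and the others are at most $0$.

Under $\mathbb P_j$, the leading eigenvector of block $j$ is rotated by an angle $\phi$ with $\tan2\phi=2x/\rho\le1/2$. The $k+1$ leading spectral projections are therefore at mutual distance $\sin\phi\ge x/(2\rho)$. In each model, $\|U_{k,\rho}\hat Q\|$ is the distance from $\hat Q\hat Q^\top$ to that model's projection.

Let $\mathcal E_j$ be the event that $\hat Q\hat Q^\top$ is at distance less than $x/(4\rho)$ from the $j$th projection. These events are disjoint. If the proposition were false, then $\mathbb P_j(\mathcal E_j)\ge1-\delta$ for all $0\le j\le k$. Some $j\ge1$ would then have $\mathbb P_0(\mathcal E_j)\le\delta/k$. The data-processing inequality for the laws of the $T$ samples would give

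$$\mathrm{KL}(\mathbb P_j\,\|\,\mathbb P_0)\ge(1-\delta)\log(k/\delta)-\log2\ge\tfrac12\log(k/\delta).$$

But $\mathrm{KL}(\mathbb P_j\,\|\,\mathbb P_0)\le T\theta^2=\frac1{16}\log(k/\delta)$, a contradiction. ∎
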